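\documentclass[10pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\C}{\mathrm{C}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\S}{\mathrm{S}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\divergence}{\operatorname{div}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}

\numberwithin{equation}{section}

\title[The generalized Stokes operator via a weighted energy estimate]{A weighted energy approach to the Stokes operator with bounded measurable coefficients}
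\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tolksdorf's resolvent bounds, gradient bounds, and maximal $\L^q$-regularity for the Stokes operator with bounded measurable coefficients on $\L^p_{\sigma}(\IR^d)$, $d \geq 2$, $\abs{1/p - 1/2} < 1/d$. The resolvent equation is tested with the solution multiplied by a mollified Muckenhoupt weight. The pressure is then a small error, and the $\L^p$-bounds follow by Sobolev's inequality and duality. The non-local Caccioppoli inequality, on which the earlier proofs rest, is not needed for this. We give a short proof of that inequality as well.
\end{abstract}
\maketitle

\section{Introduction}

\noindent The subject of this note is the resolvent problem
\begin{align}
\label{Eq: System}
 \left\{ \begin{aligned}
  \lambda u - \divergence(\mu \nabla u) + \nabla \phi &= f + \divergence(F) && \text{in } \IR^d, \\
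  \divergence(u) &= 0 && \text{in } \IR^d,
 \end{aligned} \right.
\end{align}
where $d \geq 2$, the coefficients $\mu$ are complex, bounded, and measurable, and $\lambda$ lies in a sector $\S_{\theta} := \{ z \in \IC \setminus \{0\} : \abs{\arg(z)} < \theta \}$. Its $\L^2$-theory follows from the Lax--Milgram lemma. For elliptic systems one passes from $\L^2$ to $\L^p$ by localizing the energy estimate, see, e.g.,~\cite{Blunck_Kunstmann, Davies}. For~\eqref{Eq: System}, localization brings in the pressure, which depends on $\nabla u$ in the whole space.

Tolksdorf~\cite{Tolksdorf} overcame this obstacle and obtained resolvent bounds and maximal regularity for $\abs{1/p - 1/2} < 1/d$. He first proves a non-local Caccioppoli inequality by means of Bogovski\u{\i} operators on annuli. He then compares $u$ with solutions of Neumann problems on balls, derives non-local reverse H\"older estimates for the difference, and concludes with a modified version of Shen's extrapolation theorem~\cite{Shen}. Decay estimates for the resolvent were developed in~\cite{Tolksdorf_decay, Haardt_Tolksdorf}. Recently, Haardt~\cite{Haardt} gave a second proof of the $\L^p$-bounds and enlarged the range of $p$. It also starts from the non-local Caccioppoli inequality, which is iterated and combined with hole-filling and with an extrapolation theory for non-local decay estimates.

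We prove the four main theorems of the 2020 version of~\cite{Tolksdorf} by a more direct route. The point is that no cut-off function is needed. The pressure is a combination of Riesz transforms of $\mu \nabla u + F$, so it is controlled in $\L^2(\rho \, \d x)$ for every Muckenhoupt $A_1$-weight $\rho$. If moreover $\abs{\nabla \rho} \leq \rho / r$, then testing with $\rho u$ produces a pressure term of relative size $(r \abs{\lambda}^{1/2})^{-1}$, which can be absorbed for large $r$. Any $A_1$-weight can be mollified so as to satisfy this gradient bound, \emph{without increasing its $A_1$-constant}. Sobolev's inequality then leads back to the original weight, which does not depend on $\lambda$. Thus one estimate serves all $\lambda$ at once, and this is what maximal regularity requires.

To state the results, write $\ip{\cdot}{\cdot}$ for the $\L^2$-inner product, $(\nabla u)_{\alpha i} := \partial_{\alpha} u_i$, and $(\mu G)_{\alpha i} := \mu^{ij}_{\alpha \beta} G_{\beta j}$, with summation over repeated coordinate indices. The following is assumed throughout.

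\begin{assumption}
\label{Ass: Coefficients}
There are $\mu_{\bullet}, \mu^{\bullet} > 0$ such that the functions $\mu^{ij}_{\alpha \beta} \in \L^{\infty}(\IR^d ; \IC)$, $1 \leq \alpha, \beta, i, j \leq d$, satisfy $\| \mu^{ij}_{\alpha \beta} \|_{\L^{\infty}} \leq \mu^{\bullet}$ and
\begin{align*}
 \Re \ip{\mu \nabla v}{\nabla v} \geq \mu_{\bullet} \| \nabla v \|_{\L^2}^2 \qquad (v \in \H^1(\IR^d ; \IC^d)).
\end{align*}
\end{assumption}

Fix $\omega \in (\pi/2, \pi)$ with $\cos(\pi - \omega) \leq \mu_{\bullet} / (d^2 \mu^{\bullet})$. Let $\L^p_{\sigma}(\IR^d)$ and $\H^1_{\sigma}(\IR^d)$ consist of the divergence-free fields in $\L^p$ and $\H^1$, and let $A$ be the operator on $\L^2_{\sigma}(\IR^d)$ associated with the form $\ip{\mu \nabla u}{\nabla v}$ on $\H^1_{\sigma}(\IR^d)$. For $\lambda \in \S_{\omega}$, $f \in \L^2(\IR^d ; \IC^d)$, and $F \in \L^2(\IR^d ; \IC^{d \times d})$, the \emph{solution with data $(f, F)$} is the unique $u \in \H^1_{\sigma}(\IR^d)$ with
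\begin{align}
\label{Eq: Weak}
 \lambda \ip{u}{v} + \ip{\mu \nabla u + F}{\nabla v} = \ip{f}{v} \qquad (v \in \H^1_{\sigma}(\IR^d)).
\end{align}
If $f$ is solenoidal and $F = 0$, then $u = (\lambda + A)^{-1} f$.

\begin{theorem}
\label{Thm: Resolvent}
Let $\theta \in (0, \omega)$ and
\begin{align}
\label{Eq: Range}
 \Big\lvert \frac{1}{p} - \frac{1}{2} \Big\rvert < \frac{1}{d}.
\end{align}
There is $C = C(d, \mu_{\bullet}, \mu^{\bullet}, p, \theta)$ such that
\begin{align*}
 \| \lambda (\lambda + A)^{-1} f \|_{\L^p} \leq C \| f \|_{\L^p} \qquad (\lambda \in \S_{\theta}, \ f \in \L^2_{\sigma}(\IR^d) \cap \L^p_{\sigma}(\IR^d)).
\end{align*}
\end{theorem}

\begin{theorem}
\label{Thm: Gradient}
Let $\theta \in (0, \omega)$ and $2d/(d+2) < p \leq 2$. There is $C = C(d, \mu_{\bullet}, \mu^{\bullet}, p, \theta)$ such that
\begin{align*}
 \abs{\lambda}^{1/2} \| \nabla (\lambda + A)^{-1} f \|_{\L^p} \leq C \| f \|_{\L^p} \qquad (\lambda \in \S_{\theta}, \ f \in \L^2_{\sigma}(\IR^d) \cap \L^p_{\sigma}(\IR^d)).
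\end{align*}
\end{theorem}

\begin{theorem}
\label{Thm: Max Reg}
Let $p$ satisfy~\eqref{Eq: Range} and let $1 < q < \infty$. Then the realization $A_p$ of $A$ in $\L^p_{\sigma}(\IR^d)$ has maximal $\L^q$-regularity. That is, for $f \in \L^q(0, \infty ; \L^p_{\sigma}(\IR^d))$ the mild solution of $u' + A_p u = f$, $u(0) = 0$, lies in the domain of $A_p$ at almost every time, and
\begin{align*}
 \| u' \|_{\L^q(0, \infty ; \L^p_{\sigma})} + \| A_p u \|_{\L^q(0, \infty ; \L^p_{\sigma})} \leq C \| f \|_{\L^q(0, \infty ; \L^p_{\sigma})}
\end{align*}
with $C = C(d, \mu_{\bullet}, \mu^{\bullet}, p, q)$.
\end{theorem}

These three theorems are proved in Sections~\ref{Sec: Energy}--\ref{Sec: Proofs}. The fourth is the non-local Caccioppoli inequality. It plays no role in their proofs and is derived from Section~\ref{Sec: Energy} in Section~\ref{Sec: Caccioppoli}.

\begin{theorem}
\label{Thm: Caccioppoli}
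Let $\theta \in (0, \omega)$ and $0 < \nu < d + 2$. There is $C = C(d, \mu_{\bullet}, \mu^{\bullet}, \theta, \nu)$ with the following property. If $\lambda \in \S_{\theta}$, $f \in \L^2_{\sigma}(\IR^d)$, $F \in \L^2(\IR^d ; \IC^{d \times d})$, and $u$ solves~\eqref{Eq: Weak}, then for all $x_0 \in \IR^d$, $r > 0$, and $(c_k)_{k \in \IN_0} \subset \IC^d$ we have, with $B_k := B(x_0, 2^k r)$,
\begin{align*}
 &\sum_{k=0}^{\infty} 2^{-\nu k} \int_{B_k} \big( \abs{\lambda} \abs{u}^2 + \abs{\nabla u}^2 \big) \, \d x \\
 &\quad \leq C \sum_{k=0}^{\infty} 2^{-\nu k} \int_{B_{k+1}} \Big( \frac{\abs{u + c_k}^2}{(2^k r)^2} + \frac{\abs{f}^2}{\abs{\lambda}} + \abs{F}^2 \Big) \, \d x + \abs{\lambda} \sum_{k=0}^{\infty} 2^{-\nu k} \abs{c_k} \int_{B_{k+1}} \abs{u} \, \d x.
\end{align*}
\end{theorem}

The ingredients of our argument have precedents. Testing with a slowly varying weight is the idea of Davies' method~\cite{Davies}, and working at a large multiple of the length $\abs{\lambda}^{-1/2}$ is familiar from the Masuda--Stewart technique~\cite{Stewart}. Fern\'andez-Dalgo and Lemari\'e-Rieusset~\cite{FDLR1, FDLR2} use Muckenhoupt weights with controlled gradient to handle the pressure in energy estimates for the Navier--Stokes equations. Fr\"ohlich~\cite{Froehlich} deduced maximal regularity of the classical Stokes operator from weighted resolvent bounds, and the construction of the weight in Section~\ref{Sec: Proofs} is due to Rubio de Francia~\cite{Rubio}. Our contribution is the observation that a weight mollified at the scale of the resolvent makes these ideas work for rough coefficients. We do not address the larger range of~\cite{Haardt}, nor the $\H^{\infty}$-calculus treated there and in the published version of~\cite{Tolksdorf}.

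Apart from the Lax--Milgram lemma, Sobolev's inequality, and the Hardy--Littlewood maximal theorem, the proofs of Theorems~\ref{Thm: Resolvent}--\ref{Thm: Max Reg} use two classical results: the weighted bound~\eqref{Eq: Riesz} for the Riesz transforms and, for Theorem~\ref{Thm: Max Reg} only, the theorem of Weis.

Finally, some notation. The mean of $g$ over a set $B$ is $g_B = \fint_B g \, \d x$, and $s'$ is the H\"older conjugate of $s$. We write $R_1, \dots, R_d$ for the Riesz transforms and $\IP = (\delta_{ij} + R_i R_j)_{i,j}$ for the Helmholtz projection. An angle $\theta \in (0, \omega)$ is fixed. Generic constants $C$ may depend on $d$, $\mu_{\bullet}$, $\mu^{\bullet}$, $\theta$, and the parameters $p$, $s$, $a$, $\nu$ of the statement being proved.

\section{The pressure and an energy inequality}
\label{Sec: Energy}

\noindent Since $\abs{\mu G} \leq d^2 \mu^{\bullet} \abs{G}$, the numbers $\ip{\mu \nabla v}{\nabla v}$ lie in $\overline{\S_{\pi - \omega}}$. As $\theta + (\pi - \omega) < \pi$, it follows for $z \in \S_{\theta} \cup \{0\}$ that
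\begin{align}
\label{Eq: Coercive}
 \abs{z} \| v \|_{\L^2}^2 + \| \nabla v \|_{\L^2}^2 \leq C \big\lvert z \| v \|_{\L^2}^2 + \ip{\mu \nabla v}{\nabla v} \big\rvert \qquad (v \in \H^1(\IR^d ; \IC^d)).
\end{align}
In particular,~\eqref{Eq: Weak} is uniquely solvable by the Lax--Milgram lemma.

Suppose that $f$ is solenoidal, and define the pressure by
\begin{align}
\label{Eq: Pressure}
 \phi := \Pi(\mu \nabla u + F) \in \L^2(\IR^d), \qquad \text{where} \quad \Pi G := - R_{\alpha} R_i G_{\alpha i}.
\end{align}
For any $v \in \H^1(\IR^d ; \IC^d)$ the Fourier transform shows that $\partial_{\alpha} (v - \IP v)_i = - R_{\alpha} R_i \divergence(v)$. Hence $\ip{G}{\nabla \IP v} = \ip{G}{\nabla v} - \ip{\Pi G}{\divergence(v)}$. Testing~\eqref{Eq: Weak} with $\IP v$ and using $\IP(\lambda u - f) = \lambda u - f$, we find
\begin{align}
\label{Eq: Weak with pressure}
 \lambda \ip{u}{v} + \ip{\mu \nabla u + F}{\nabla v} - \ip{\phi}{\divergence(v)} = \ip{f}{v} \qquad (v \in \H^1(\IR^d ; \IC^d)).
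\end{align}

The next lemma is the usual Caccioppoli computation. We need it with $\Omega = \IR^d$ in Section~\ref{Sec: Weighted} and on balls in Section~\ref{Sec: Caccioppoli}.

\begin{lemma}
\label{Lem: Energy}
Let $\Omega$ be $\IR^d$ or a ball, and let $z \in \S_{\theta} \cup \{0\}$. Suppose that $U \in \H^1(\Omega ; \IC^d)$ is divergence-free, that $h$, $F$, $\psi$ are square integrable on $\Omega$, and that
\begin{align*}
 z \ip{U}{v} + \ip{\mu \nabla U + F}{\nabla v} - \ip{\psi}{\divergence(v)} = \ip{h}{v} \qquad (v \in \H^1_0(\Omega ; \IC^d)).
\end{align*}
Then every bounded Lipschitz function $\eta \geq 0$ with support in $\Omega$ satisfies
\begin{align*}
 \int_{\Omega} \eta^2 \big( \abs{z} \abs{U}^2 + \abs{\nabla U}^2 \big) \, \d x \leq C \int_{\Omega} \big( \abs{\nabla \eta}^2 \abs{U}^2 + \eta^2 \abs{F}^2 + \eta^2 \abs{h} \abs{U} + \eta \abs{\nabla \eta} \abs{\psi} \abs{U} \big) \, \d x.
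\end{align*}
\end{lemma}

\begin{proof}
Put $V := \eta U \in \H^1(\IR^d ; \IC^d)$ and $N := \nabla \eta \otimes U$. Then
\begin{align*}
 \eta \nabla U = \nabla V - N, \qquad \nabla(\eta^2 U) = \eta (\nabla V + N), \qquad \divergence(\eta^2 U) = 2 \eta \nabla \eta \cdot U.
\end{align*}
So the choice $v = \eta^2 U$ gives
\begin{align*}
 z \| V \|_{\L^2}^2 + \ip{\mu \nabla V}{\nabla V} &= \ip{\mu N - \eta F}{\nabla V + N} - \ip{\mu \nabla V}{N} \\
 &\qquad + \ip{h}{\eta^2 U} + 2 \ip{\psi}{\eta \nabla \eta \cdot U}.
\end{align*}
Apply~\eqref{Eq: Coercive} on the left, and absorb the factors $\nabla V$ on the right by Young's inequality. This bounds $\abs{z} \| V \|_{\L^2}^2 + \| \nabla V \|_{\L^2}^2$ by the asserted right-hand side. It remains to use $\eta \abs{\nabla U} \leq \abs{\nabla V} + \abs{\nabla \eta} \abs{U}$.
\end{proof}

\section{A weighted resolvent estimate}
\label{Sec: Weighted}

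\noindent Let $M$ be the uncentered Hardy--Littlewood maximal operator over cubes and $M_s g := (M \abs{g}^s)^{1/s}$. Recall that the Riesz transforms are bounded with respect to $A_1$-weights~\cite{Coifman_Fefferman}, \cite[Ch.~V]{Stein}: if $w \geq 0$ and $M w \leq a w$ almost everywhere, then
\begin{align}
\label{Eq: Riesz}
 \int_{\IR^d} \abs{R_j g}^2 w \, \d x \leq C(d, a) \int_{\IR^d} \abs{g}^2 w \, \d x \qquad (g \in \L^2(\IR^d), \ 1 \leq j \leq d).
\end{align}

\begin{proposition}
\label{Prop: Weighted}
Let $s > d/2$ and $a \geq 1$, and let $w \geq 0$ be a locally integrable function with $M_s w \leq a w$ almost everywhere. For $\lambda \in \S_{\theta}$, the solution $u$ with data $(f, F)$ satisfies
\begin{align*}
 \int_{\IR^d} \abs{\lambda u}^2 w \, \d x \leq C \int_{\IR^d} \big( \abs{f}^2 + \abs{\lambda} \abs{F}^2 \big) w \, \d x.
\end{align*}
\end{proposition}

\begin{proof}
The hypothesis passes to $\min\{w, n\}$, so by monotone convergence we may take $w$ bounded and non-zero. Since $s > 1$, we have $M w \leq a w$. Replacing $f$ by $\IP f$ does not change $u$, so by~\eqref{Eq: Riesz} we may take $f$ solenoidal.

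\emph{Step 1: Mollifying the weight.} Let $r := K \abs{\lambda}^{-1/2}$, with $K \geq 1$ to be chosen, and set
\begin{align*}
 \rho := \kappa * w, \qquad \kappa(x) := r^{-d} \e^{-\abs{x}/r}.
\end{align*}
This function is bounded and positive, and with constants independent of $r$,
\begin{align}
\label{Eq: rho}
 \abs{\nabla \rho} \leq \rho / r, \qquad M \rho \leq \kappa * M w \leq a \rho, \qquad \rho \leq C M w \leq C w.
\end{align}
These follow, in turn, from $\abs{\nabla \kappa} = \kappa / r$, from Tonelli's theorem, and from the fact that $\kappa$ is radially decreasing with integral independent of $r$. Next, let $Q$ be a cube of side length $r$. Averaging $M_s w \leq a w$ over $Q$, and using $\kappa(x - y) \geq \e^{-\sqrt{d}} / \abs{Q}$ for $x, y \in Q$, we get
\begin{align}
\label{Eq: Cube}
 \Big( \fint_Q w^s \, \d y \Big)^{1/s} \leq a \fint_Q w \, \d y \leq C \rho(x) \qquad (x \in Q).
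\end{align}

\emph{Step 2: Absorbing the pressure.} Let $\| \cdot \|_{\rho}$ be the norm of $\L^2(\rho \, \d x)$ and consider the finite quantities
\begin{align*}
 E := \big( \abs{\lambda} \| u \|_{\rho}^2 + \| \nabla u \|_{\rho}^2 \big)^{1/2}, \qquad D := \big( \abs{\lambda}^{-1} \| f \|_{\rho}^2 + \| F \|_{\rho}^2 \big)^{1/2}.
\end{align*}
By~\eqref{Eq: rho} we may use~\eqref{Eq: Riesz} with the weight $\rho$, so~\eqref{Eq: Pressure} gives $\| \phi \|_{\rho} \leq C(E + D)$. Apply Lemma~\ref{Lem: Energy} to~\eqref{Eq: Weak with pressure} with $\eta := \rho^{1/2}$. Since $\abs{\nabla \eta} \leq \eta / r$ and $r^{-1} \| u \|_{\rho} \leq E / K$, we obtain
\begin{align*}
 E^2 &\leq C \big( r^{-2} \| u \|_{\rho}^2 + \| F \|_{\rho}^2 + \| f \|_{\rho} \| u \|_{\rho} + r^{-1} \| \phi \|_{\rho} \| u \|_{\rho} \big) \\
 &\leq C \big( K^{-1} E^2 + D^2 + D E \big),
\end{align*}
where $C$ does not depend on $K$. Fix $K$ with $C / K \leq 1/2$. Then $E \leq C D$.

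\emph{Step 3: Back to $w$.} Since $\frac{1}{2} - \frac{1}{2 s'} = \frac{1}{2 s} < \frac{1}{d}$, the inequalities of H\"older and Sobolev together with~\eqref{Eq: Cube} give, on each cube $Q$ of side length $r$,
\begin{align*}
 \int_Q \abs{u}^2 w \, \d x \leq \abs{Q} \Big( \fint_Q w^s \, \d x \Big)^{1/s} \Big( \fint_Q \abs{u}^{2 s'} \, \d x \Big)^{1/s'} \leq C \int_Q \big( \abs{u}^2 + r^2 \abs{\nabla u}^2 \big) \rho \, \d x.
\end{align*}
Summing over a tiling of $\IR^d$ by such cubes yields
\begin{align*}
 \int_{\IR^d} \abs{\lambda u}^2 w \, \d x \leq C K^2 \abs{\lambda} E^2 \leq C \abs{\lambda} D^2 = C \int_{\IR^d} \big( \abs{f}^2 + \abs{\lambda} \abs{F}^2 \big) \rho \, \d x.
\end{align*}
As $\rho \leq C w$, the proposition follows.
\end{proof}

\section{Proofs of Theorems~\ref{Thm: Resolvent},~\ref{Thm: Gradient}, and~\ref{Thm: Max Reg}}
\label{Sec: Proofs}

\noindent All three theorems come from the following square function estimates.

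\begin{proposition}
\label{Prop: Square function}
Let $p$ satisfy~\eqref{Eq: Range}. For finitely many $\lambda_k \in \S_{\theta}$ let $u_k$ be the solution for $\lambda = \lambda_k$ with data $(f_k, F_k)$. If $p \geq 2$, then
\begin{align}
\label{Eq: Above two}
 \Big\| \Big( \sum_k \abs{\lambda_k u_k}^2 \Big)^{1/2} \Big\|_{\L^p} \leq C \Big\| \Big( \sum_k \big( \abs{f_k}^2 + \abs{\lambda_k} \abs{F_k}^2 \big) \Big)^{1/2} \Big\|_{\L^p}.
\end{align}
If $p \leq 2$ and all $F_k$ vanish, then
\begin{align}
\label{Eq: Below two}
 \Big\| \Big( \sum_k \big( \abs{\lambda_k u_k}^2 + \abs{\lambda_k} \abs{\nabla u_k}^2 \big) \Big)^{1/2} \Big\|_{\L^p} \leq C \Big\| \Big( \sum_k \abs{f_k}^2 \Big)^{1/2} \Big\|_{\L^p}.
\end{align}
\end{proposition}

\begin{proof}
\emph{The case $p \geq 2$.} Condition~\eqref{Eq: Range} says precisely that $t := (p/2)' > d/2$. Fix $s \in (d/2, t)$. By the maximal theorem, $M_s$ is bounded on $\L^t(\IR^d)$. Let $a$ be twice its norm. Given $g \geq 0$ with $\| g \|_{\L^t} = 1$, define
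\begin{align*}
 w := \sum_{n=0}^{\infty} a^{-n} M_s^n g,
\end{align*}
where $M_s^n$ is the $n$-th iterate and $M_s^0 g = g$. Then $g \leq w$ and $\| w \|_{\L^t} \leq 2$, and $M_s w \leq a w$ by the subadditivity of $M_s$. Proposition~\ref{Prop: Weighted} and H\"older's inequality give
\begin{align*}
 \int_{\IR^d} \sum_k \abs{\lambda_k u_k}^2 g \, \d x &\leq C \int_{\IR^d} \sum_k \big( \abs{f_k}^2 + \abs{\lambda_k} \abs{F_k}^2 \big) w \, \d x \\
 &\leq 2 C \Big\| \sum_k \big( \abs{f_k}^2 + \abs{\lambda_k} \abs{F_k}^2 \big) \Big\|_{\L^{p/2}}.
\end{align*}
Taking the supremum over $g$ proves~\eqref{Eq: Above two}.

\emph{The case $p \leq 2$.} The adjoint coefficients $\mu^*$ satisfy Assumption~\ref{Ass: Coefficients} with the same constants. Given $h_k \in \C_c^{\infty}(\IR^d ; \IC^d)$ and $H_k \in \C_c^{\infty}(\IR^d ; \IC^{d \times d})$, let $v_k$ be the solution for $\mu^*$ and $\overline{\lambda_k}$ with data $(\overline{\lambda_k} h_k, - \abs{\lambda_k}^{1/2} H_k)$. Testing the equation of $u_k$ with $v_k$, and that of $v_k$ with $u_k$, shows that
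\begin{align*}
 \ip{\lambda_k u_k}{h_k} + \ip{\abs{\lambda_k}^{1/2} \nabla u_k}{H_k} = \ip{f_k}{v_k}.
\end{align*}
Estimate~\eqref{Eq: Above two} with exponent $p'$, applied to the solutions $v_k / \overline{\lambda_k}$, reads
\begin{align*}
 \Big\| \Big( \sum_k \abs{v_k}^2 \Big)^{1/2} \Big\|_{\L^{p'}} \leq C \Big\| \Big( \sum_k \big( \abs{h_k}^2 + \abs{H_k}^2 \big) \Big)^{1/2} \Big\|_{\L^{p'}}.
\end{align*}
Summing the identity over $k$, we obtain~\eqref{Eq: Below two} from the duality of $\L^p(\ell^2)$ and $\L^{p'}(\ell^2)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm: Resolvent} and~\ref{Thm: Gradient}]
Apply Proposition~\ref{Prop: Square function} to a single $\lambda$ and the data $(f, 0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Max Reg}]
Take $\theta := (\pi/2 + \omega)/2$. We first recall how $A_p$ is obtained. By Theorem~\ref{Thm: Resolvent} and density, the operators $(\lambda + A)^{-1}$, $\lambda \in \S_{\theta}$, extend to bounded operators $J(\lambda)$ on $\L^p_{\sigma}(\IR^d)$ that obey the resolvent identity. If $f \in \C_c^{\infty}$ is solenoidal, then $\lambda J(\lambda) f$ tends to $f$ in $\L^2$ as $\lambda \to +\infty$ and is bounded in $\L^{p_1}$ for every $p_1$ in the open range~\eqref{Eq: Range}. By H\"older's inequality it tends to $f$ in $\L^p$, and by density this holds for all $f \in \L^p_{\sigma}(\IR^d)$. So $J(\lambda)$ is injective with dense range, and $J(\lambda) = (\lambda + A_p)^{-1}$ for a unique closed, densely defined operator $A_p$.

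By Proposition~\ref{Prop: Square function} and density,
\begin{align*}
 \Big\| \Big( \sum_k \abs{\lambda_k (\lambda_k + A_p)^{-1} f_k}^2 \Big)^{1/2} \Big\|_{\L^p} \leq C \Big\| \Big( \sum_k \abs{f_k}^2 \Big)^{1/2} \Big\|_{\L^p}
\end{align*}
for all finite families $\lambda_k \in \S_{\theta}$ and $f_k \in \L^p_{\sigma}(\IR^d)$. On a closed subspace of $\L^p$, $1 < p < \infty$, this inequality is the $\mathcal{R}$-boundedness of $\{ \lambda (\lambda + A_p)^{-1} \}_{\lambda \in \S_{\theta}}$, see~\cite[Rem.~3.2]{Denk_Hieber_Pruess}. The theorem of Weis~\cite[Thm.~4.2]{Weis} states that a densely defined operator on such a space that has this property for some $\theta > \pi/2$ has maximal $\L^q$-regularity for all $1 < q < \infty$. The constant is controlled by the space, $q$, $\theta$, and the $\mathcal{R}$-bound.
\end{proof}

\section{Proof of the non-local Caccioppoli inequality}
\label{Sec: Caccioppoli}

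\noindent As in~\cite{Tolksdorf}, we sum local inequalities over the balls $B_k = B(x_0, r_k)$, $r_k := 2^k r$, and absorb the pressure. For the pressure estimate, formula~\eqref{Eq: Pressure} allows us to use the splitting into near and harmonic parts that is standard for the Navier--Stokes equations, cf.~\cite{CKN}.

\begin{lemma}
\label{Lem: Oscillation}
Let $0 < \nu < d + 2$, $G \in \L^2(\IR^d ; \IC^{d \times d})$, and $\phi = \Pi G$. Then
\begin{align*}
 \sum_{k=0}^{\infty} 2^{-\nu k} \int_{B_k} \abs{\phi - \phi_{B_k}}^2 \, \d x \leq C \sum_{k=0}^{\infty} 2^{-\nu k} \int_{B_k} \abs{G}^2 \, \d x.
\end{align*}
\end{lemma}

\begin{proof}
Fix $k$. Let $G_1$ be the part of $G$ on $B_{k+1}$ and, for $m \geq 2$, let $G_m$ be its part on $B_{k+m} \setminus B_{k+m-1}$. By Plancherel's theorem, $\phi_m := \Pi G_m$ satisfies $\| \phi_m \|_{\L^2} \leq \| G \|_{\L^2(B_{k+m})}$. For $m \geq 2$ we have $\Delta \phi_m = \partial_{\alpha} \partial_i (G_m)_{\alpha i} = 0$ in $B_{k+m-1}$, so the interior estimate for harmonic functions gives $\abs{\nabla \phi_m} \leq C r_{k+m}^{-1-d/2} \| \phi_m \|_{\L^2}$ on $B_k$. Therefore
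\begin{align*}
 \| \phi_m - (\phi_m)_{B_k} \|_{\L^2(B_k)} \leq C 2^{-m(1 + d/2)} \| G \|_{\L^2(B_{k+m})},
\end{align*}
and this holds trivially for $m = 1$. With $b_j := 2^{-\nu j/2} \| G \|_{\L^2(B_j)}$, summation over $m$ yields
\begin{align*}
 2^{-\nu k/2} \| \phi - \phi_{B_k} \|_{\L^2(B_k)} \leq C \sum_{m=1}^{\infty} 2^{-m(d + 2 - \nu)/2} \, b_{k+m}.
\end{align*}
Now take $\ell^2$-norms in $k$ and use Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Caccioppoli}]
Let $\phi$ be given by~\eqref{Eq: Pressure} and put
\begin{gather*}
 E_k := \int_{B_k} \big( \abs{\lambda} \abs{u}^2 + \abs{\nabla u}^2 \big) \, \d x, \qquad P_k := \int_{B_k} \abs{\phi - \phi_{B_k}}^2 \, \d x, \\
 X_k := \int_{B_{k+1}} \Big( \frac{\abs{u + c_k}^2}{r_k^2} + \frac{\abs{f}^2}{\abs{\lambda}} + \abs{F}^2 \Big) \, \d x, \qquad Y_k := \abs{\lambda} \abs{c_k} \int_{B_{k+1}} \abs{u} \, \d x.
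\end{gather*}
We claim that for every $\delta \in (0, 1)$, with $C$ independent of $\delta$,
\begin{align}
\label{Eq: One step}
 E_k \leq C \delta (E_{k+1} + P_{k+1}) + C_{\delta} X_k + \tfrac{3}{4} Y_k.
\end{align}
To see this, we apply Lemma~\ref{Lem: Energy} to~\eqref{Eq: Weak with pressure} on $\Omega = B_{k+1}$, with $\psi = \phi - \phi_{B_{k+1}}$ and a cut-off function $0 \leq \eta \leq 1$ satisfying $\eta = 1$ on $B_k$ and $\abs{\nabla \eta} \leq 2 / r_k$.

If $\abs{\lambda} r_k^2 \geq \delta^{-2}$, take $(z, U, h) = (\lambda, u, f)$. Since $r_k^{-1} \| u \|_{\L^2(\Omega)} \leq \delta E_{k+1}^{1/2}$, we get
\begin{align*}
 E_k \leq C \big( \delta^2 E_{k+1} + X_k + X_k^{1/2} E_{k+1}^{1/2} + \delta P_{k+1}^{1/2} E_{k+1}^{1/2} \big),
\end{align*}
and~\eqref{Eq: One step} follows from Young's inequality.

If $\abs{\lambda} r_k^2 < \delta^{-2}$, take $(z, U, h) = (0, u + c_k, f - \lambda u)$. Now $\abs{\lambda} \| U \|_{\L^2(\Omega)}^2 \leq \delta^{-2} X_k$, so
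\begin{align*}
 \int_{B_k} \abs{\nabla u}^2 \, \d x \leq C \big( X_k + \delta^{-1} (X_k^{1/2} + E_{k+1}^{1/2}) X_k^{1/2} + P_{k+1}^{1/2} X_k^{1/2} \big).
\end{align*}
Moreover, $\abs{c_k}^2 \leq \abs{c_k} \abs{u} + \abs{c_k} \abs{U}$ implies $\abs{c_k}^2 \leq \frac{3}{2} (\abs{c_k} \abs{u} + \abs{U}^2)$ pointwise. Together with $\abs{u}^2 \leq 2 \abs{U}^2 + 2 \abs{c_k}^2$ and $\abs{B_k} \leq \frac{1}{4} \abs{B_{k+1}}$, this gives
\begin{align*}
 \abs{\lambda} \int_{B_k} \abs{u}^2 \, \d x \leq \abs{\lambda} \int_{B_{k+1}} \big( 2 \abs{U}^2 + \tfrac{1}{2} \abs{c_k}^2 \big) \, \d x \leq 3 \delta^{-2} X_k + \tfrac{3}{4} Y_k.
\end{align*}
Adding the two estimates and using Young's inequality proves~\eqref{Eq: One step} in this case too.

Let $\mathcal{E}$, $\mathcal{X}$, $\mathcal{Y}$ be the sums over $k \geq 0$ of $2^{-\nu k} E_k$, $2^{-\nu k} X_k$, $2^{-\nu k} Y_k$. The sum $\mathcal{E}$ is finite because $u \in \H^1$ and $\nu > 0$. Multiply~\eqref{Eq: One step} by $2^{-\nu k}$, sum, and apply Lemma~\ref{Lem: Oscillation} with $G = \mu \nabla u + F$ to obtain
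\begin{align*}
 \mathcal{E} \leq C \delta \, \mathcal{E} + C_{\delta} \mathcal{X} + \tfrac{3}{4} \mathcal{Y}.
\end{align*}
Choosing $\delta$ with $C \delta \leq 1/4$ yields $\mathcal{E} \leq C \mathcal{X} + \mathcal{Y}$, which is the assertion.
\end{proof}

\end{document}
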